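\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\chat}{\hat c}
\newcommand{\spc}{\mathbf t}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Fillings of reversed Brieskorn spheres]{Symplectic fillings of Brieskorn spheres with reversed orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $b_1+b_2^+$ is odd for every symplectic filling of a Brieskorn homology sphere with reversed orientation. For this orientation, and any number of singular fibers, this proves Gompf's conjecture on pseudoconvex embeddings in $\C^2$. We also determine which Seifert rational homology spheres over $S^2$ bound negative definite Stein domains. The main step is a vanishing theorem for the contact Ozsv\'ath--Szab\'o invariant.
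\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Gompf \cite{Go2}, an acyclic Stein domain which embeds smoothly in $\C^2$ can be embedded with pseudoconvex boundary. Many homology spheres arise as such boundaries. Gompf conjectured that no Brieskorn sphere does, with either orientation \cite[Conjecture~3.3]{Go2}, although infinitely many of them embed smoothly. Here a Brieskorn sphere is a manifold $\Sigma(a_1,\ldots,a_n)$ with $n\geq 3$ and pairwise coprime $a_i\geq 2$, oriented as the link of a singularity. We prove the conjecture for the reversed orientation. It is a consequence of the following.

\begin{thm}\label{t:main}
Let $X$ be a weak symplectic filling of any contact structure on $-\Sigma(a_1,\ldots,a_n)$. Then, $b_1(X)+b_2^+(X)$ is odd. In particular, $X$ is not a rational homology ball.
\end{thm}

\begin{cor}\label{c:embed}
The manifold $-\Sigma(a_1,\ldots,a_n)$ is not the oriented boundary of a Stein domain in $\C^2$. Moreover, no Brieskorn sphere, with either orientation, is a hypersurface of contact type in the standard symplectic $\R^4$.
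\end{cor}

For the standard orientation the second statement is the main theorem of Mark and Tosun \cite{MT2}; we supply the other orientation. Gompf's conjecture for the standard orientation is not addressed here.

Acyclic fillings of $-\Sigma(2,3,12k+1)$ were excluded in \cite{MT1}. The best previous result is due to Alfieri, Cavallo and Matkovi\v c \cite{ACM}. They exclude rational homology ball fillings of $-\Sigma(a_1,\ldots,a_n)$ when $n=3$, and when $n>3$ provided that the contact structure has no half convex Giroux torsion. Cavallo and Matkovi\v c \cite{CM} then found Stein fillable structures with such torsion on other Seifert manifolds, and pointed out that a counterexample with the reversed orientation could still arise in this way. Theorem~\ref{t:main} shows that there is none.

The argument applies to all Seifert manifolds $Y=M(e_0;r_1,\ldots,r_n)$ over $S^2$, where $0<r_i<1$ (see Section~\ref{s:prelim} for the notation). Set $e(Y)=e_0+\sum r_i$. If $e(Y)<0$ then $Y$ is a singularity link, and it bounds a negative definite Stein domain \cite{BO}. For the remaining rational homology spheres we have:

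\begin{thm}\label{t:seifert}
Let $Y=M(e_0;r_1,\ldots,r_n)$, with $n\geq 3$ and $e(Y)>0$. The following conditions are equivalent.
\begin{enumerate}
\item $Y$ bounds a negative definite Stein domain.
\item Some contact structure on $Y$ has a weak filling $X$ with $b_1(X)+b_2^+(X)$ even.
\item Either $e_0\geq 0$, or there are $|e_0|$ disjoint pairs $\{i,j\}\subset\{1,\ldots,n\}$ with $r_i+r_j\geq 1$.
\end{enumerate}
\end{thm}

For $e_0=-1$, Condition (3) appears in the work of Lecuona and Lisca \cite{LL}, and for $e_0=-1$, $n=3$ Matkovi\v c \cite{Ma} determined which structures with zero twisting are fillable. For $n\geq 4$ there are incompressible tori, along which a tight structure can twist arbitrarily often. The next result deals with this difficulty.

\begin{thm}\label{t:planar}
Let $\xi$ be a contact structure with zero twisting on $M(e_0;r_1,\ldots,r_n)$, $n\geq 2$. If the contact Ozsv\'ath--Szab\'o invariant $\chat(\xi)$ is nonzero, then $\xi$ is supported by a planar open book.
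\end{thm}

For $e_0=-1$ and $n=3$ this was proved in \cite{LS3}. Our proof rests on an idea of Lisca and Stipsicz \cite[Proposition~1.4 and Theorem~4.2]{LS}. The invariant of a contact $(+1)$--surgery is computed by a smooth cobordism map, so it vanishes as soon as the same cobordism also leads to an overtwisted structure. To use this for a manifold given by Legendrian surgeries, one performs further Legendrian surgeries until the Floer homology is as simple as possible, and then cancels them. We add a second copy of a singular fiber, pass to an $L$--space, and cancel either copy. The two cobordisms are diffeomorphic, hence a singular fiber can be moved within the contact structure without killing the invariant. If there is too much twisting, such moves lead to an overtwisted structure.

In Section~\ref{s:prelim} we collect the results which will be quoted. Section~\ref{s:proofs} contains the proofs of the above statements, except for the construction of the fillings in Theorem~\ref{t:seifert}, which is carried out in Section~\ref{s:examples}.

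\section{Preliminaries}\label{s:prelim}

Contact structures are positive and cooriented, and fillings have connected boundary. We use the basic tools of convex surface theory as presented in \cite{H1}.

\subsection*{Seifert fibrations}
Let $M(e_0)$ be the circle bundle over $S^2$ given by $e_0$--surgery on the unknot, the meridians of the unknot being fibers. We denote by $M(e_0;r_1,\ldots,r_n)$ the result of surgery on $n$ fibers, with coefficients $-1/r_i$ relative to the fibration framing. The $r_i$ are rational numbers in $(0,1)$. A $(-1)$--surgery on a regular fiber raises $e_0$ by one. The manifold $-\Sigma(a_1,\ldots,a_n)$ has this form, with $r_i$ of denominator $a_i$ and
\begin{equation}\label{e:euler}
e_0+r_1+\cdots+r_n=\frac1{a_1\cdots a_n}.
\end{equation}

The \emph{twisting} of a Legendrian regular fiber is its contact framing minus its fibration framing. We say that $\xi$ has \emph{zero twisting} if, after an isotopy of $\xi$, there is a Legendrian regular fiber of twisting $0$. Otherwise $\xi$ has \emph{negative twisting}. Since stabilization lowers the twisting, in the latter case all Legendrian regular fibers of all structures isotopic to $\xi$ have twisting $<0$. Curves parallel to the fibers on a fibered torus are called \emph{vertical}.

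\subsection*{Contact surgery}
For $0<r<1$ write
\[
\frac1r=[k_1,\ldots,k_l]=k_1-\cfrac1{k_2-\cdots},\qquad k_j\geq 2,
\]
and for $r=1$ let $l=k_1=1$. Put $s_1=k_1-1$ and $s_j=k_j-2$ for $j>1$. An \emph{$r$--chain} on a Legendrian knot $K_0$ is a link $K_1\cup\cdots\cup K_l$ in which $K_j$ is a Legendrian push--off of $K_{j-1}$ stabilized $s_j$ times, with arbitrary signs. The underlying smooth framed link depends only on $K_0$ and $r$.

\begin{thm}[\cite{H1, DG, DGS}]\label{t:torus}
Let $V$ be a tight solid torus with convex boundary.
\begin{enumerate}
\item $V$ contains a boundary--parallel convex torus with the same slope as $\del V$ and exactly two dividing curves.
\item $V$ contains boundary--parallel convex tori of all rational slopes strictly between the meridian and the slope of $\del V$. The interval is taken in the direction in which slopes turn as one moves away from a transverse knot.
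\item Suppose that $\del V$ has two dividing curves. View $V$ smoothly as $(-1/r)$--surgery, $0<r\leq 1$, on the core of a solid torus in which these curves are longitudes and define the framing. Then, $V$ is obtained from the standard neighborhood of a Legendrian knot by Legendrian surgery on an $r$--chain on that knot.\qed
\end{enumerate}
\end{thm}

A Legendrian surgery is undone by contact $(+1)$--surgery on a push--off \cite{DG}.

\subsection*{Invariant contact structures}
Let $\zeta$ be an $S^1$--invariant contact structure on a principal circle bundle over a surface. The points with Legendrian fiber form a multicurve $\Gamma$, the \emph{dividing set} of $\zeta$. Near a point of $\Gamma$ we have $\zeta=\ker(f\,d\theta+\beta)$, where $f$ and $\beta\neq 0$ are defined on the base. Writing $\beta=g\,dy$ and $x=f/g$ we get a \emph{standard chart} $D^2\times S^1$, in which
\[
\zeta=\ker(dy+x\,d\theta).
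\]
This model is unchanged when $x$ and $y$ are multiplied by the same positive constant, so there are arbitrarily thin standard charts over the unit disk.

\begin{thm}\label{t:inv}
\begin{enumerate}
\item {\rm(\cite{Lu})} Two invariant contact structures on a circle bundle over $S^2$, each of whose dividing sets is a single circle, are equivariantly contactomorphic.
\item {\rm(\cite{Gi2, H2})} Let $P$ be a sphere with at least two holes. Consider contact structures on $P\times S^1$ whose boundary tori are convex, with vertical dividing curves and invariant characteristic foliation. A tight one is isotopic, relative to the boundary, to an invariant one. An invariant one whose dividing set contains a contractible circle is overtwisted.\qed
\end{enumerate}
\end{thm}

\subsection*{Contact Ozsv\'ath--Szab\'o invariants}
We use coefficients in $\Z/2\Z$. A rational homology sphere $Y$ is an \emph{$L$--space} if $\hf(Y,\spc)\cong\Z/2\Z$ for every spin$^c$ structure $\spc$. This condition does not depend on the orientation. If $e_0\geq 0$ and $n\geq 1$ then $M(e_0;r_1,\ldots,r_n)$ is an $L$--space by \cite{OS1}, because its opposite $M(-e_0-n;1-r_1,\ldots,1-r_n)$ bounds a negative definite plumbing without bad vertices.

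\begin{thm}[\cite{OS2, Gh1}, see also {\cite[Section~2]{LS}}]\label{t:c}
The invariant $\chat(\xi)\in\hf(-Y,\spc_\xi)$ of a closed contact 3--manifold $(Y,\xi)$ has the following properties.
\begin{enumerate}
\item It is zero if $\xi$ is overtwisted, and nonzero if $\xi$ is strongly fillable.
\item Let $(Y,\xi)$ be obtained from $(Y^+,\eta)$ by contact $(+1)$--surgeries, with surgery cobordism $W$. Then, $\hat F_{-W}(\chat(\eta))=\chat(\xi)$, where $\hat F_{-W}\colon\hf(-Y^+)\to\hf(-Y)$ is the map induced by the smooth cobordism $-W$, summed over spin$^c$ structures.\qed
\end{enumerate}
\end{thm}

On a rational homology sphere, weakly fillable structures are strongly fillable \cite{OO}.

\subsection*{Planar open books}
We write $t_\gamma$ for the right--handed Dehn twist along $\gamma$. A product of such twists is called \emph{positive}. An open book with positive monodromy supports a Stein fillable structure \cite{LP}.

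\begin{thm}[\cite{We, Et}]\label{t:wendl}
Let $\xi$ be strongly fillable and supported by a planar open book. Then, the monodromy of this open book is positive, and every strong filling of $\xi$ is negative definite.\qed
\end{thm}

\subsection*{A homotopy invariant}
Every cooriented plane field $\xi$ on a closed, oriented 3--manifold $Y$ is the field of complex tangencies on the boundary of a compact almost complex 4--manifold $X$ \cite[Section~4]{Go1}. The residue
\[
\kappa(\xi)=\chi(X)+\sigma(X)\pmod 4
\]
depends only on the homotopy class of $\xi$. Indeed, all choices of $X$ can be closed up by one almost complex manifold bounding $(-Y,\xi)$, and $\chi+\sigma$ is divisible by $4$ for closed almost complex 4--manifolds. A weak filling can be used as $X$. If $Y$ is a rational homology sphere and $X$ is connected then $b_3(X)=b_1(X)$, so
\begin{equation}\label{e:kappa}
\kappa(\xi)\equiv 1+2\bigl(b_1(X)+b_2^+(X)\bigr)\pmod 4.
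\end{equation}

\section{Proofs}\label{s:proofs}

We treat zero twisting and negative twisting separately, and then combine the two cases.

\subsection*{Zero twisting}

\begin{defn}
A \emph{presentation} consists of an invariant contact structure $\zeta$ on $M(e_0)$, distinct points $x_1,\ldots,x_n$ of its dividing set $\Gamma\subset S^2$, and an $r_i$--chain on the fiber over each $x_i$. The chains are taken in disjoint standard charts. Legendrian surgery on all of them gives a contact structure on $M(e_0;r_1,\ldots,r_n)$, which is said to have this presentation.
\end{defn}

\begin{lem}\label{l:normal}
Every tight structure $\xi$ with zero twisting on $M(e_0;r_1,\ldots,r_n)$, $n\geq 2$, has a presentation.
\end{lem}

\begin{proof}
By taking push--offs we may assume that there are $n$ Legendrian fibers $L_1,\ldots,L_n$ of twisting $0$. Choose disjoint fibered neighborhoods $V_i$ of the singular fibers with $L_i\subset\del V_i$, and make $\del V_i$ convex keeping $L_i$ fixed. The dividing curves miss $L_i$, hence they are vertical. By Theorem~\ref{t:torus}(1) we can shrink $V_i$ so that there are two of them.

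By Theorem~\ref{t:torus}(3), $V_i$ results from Legendrian surgery on an $r_i$--chain in a standard chart. Replacing each $V_i$ by this chart turns the manifold into $M(e_0)$. The characteristic foliations on the boundaries of the charts are invariant, so Theorem~\ref{t:inv}(2) allows us to make $\xi$ invariant on their complement.
\end{proof}

The next lemma is the place where the idea of \cite{LS} enters.

\begin{lem}\label{l:move}
Suppose that $\xi$ has a presentation, and that $\chat(\xi)\neq 0$. Let $x_1'$ be any point of $\Gamma\setminus\{x_1,\ldots,x_n\}$. Define $\xi'$ by transferring the first chain from the standard chart at $x_1$ to a standard chart at $x_1'$. Then, $\chat(\xi')\neq 0$.
\end{lem}

\begin{proof}
Choose $N\geq 0$ with $e_0+N\geq 0$, and $N$ further points on $\Gamma$. Fix disjoint standard charts at all $n+1+N$ points. Let $(Y^+,\eta)$ be obtained from $(M(e_0),\zeta)$ by Legendrian surgery on the $n$ given chains, on the copy of the first chain at $x_1'$, and on the $N$ additional fibers. Then,
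\[
Y^+=M(e_0+N;r_1,r_1,r_2,\ldots,r_n)
\]
is an $L$--space. If we cancel by contact $(+1)$--surgeries the $N$ additional surgeries and those at $x_1'$, we recover $\xi$. If we cancel the $N$ additional surgeries and those at $x_1$, we get $\xi'$. Denoting by $W$ and $W'$ the two cobordisms, we have
\begin{equation}\label{e:two}
\chat(\xi)=\hat F_{-W}(\chat(\eta)),\qquad \chat(\xi')=\hat F_{-W'}(\chat(\eta)).
\end{equation}
Hence $\chat(\eta)$ generates $\hf(-Y^+,\spc_\eta)\cong\Z/2\Z$, and $\hat F_{-W}$ is nonzero on this group.

There is an orientation--preserving diffeomorphism of $S^2$ which exchanges the disks at $x_1$ and $x_1'$, preserves the other disks, and is given by the identity in the standard coordinates of all of them. It lifts to an equivariant diffeomorphism $f$ of $M(e_0)$. Since the disks are contractible, after a gauge transformation $f$ is given by the identity in the standard charts. Thus $f$ preserves the framed surgery link and exchanges the two copies of the first chain. It induces a diffeomorphism of $Y^+$, still denoted by $f$, which extends to a diffeomorphism $W\to W'$. Therefore, $\hat F_{-W'}$ is nonzero on $\hf(-Y^+,f_*\spc_\eta)$.

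We claim that $f_*\spc_\eta=\spc_\eta$. The plane fields $\eta$ and $f_*\eta$ agree on the surgered charts. On the complement $E\cong P\times S^1$, where $P$ is a planar surface, they are equal to $\zeta$ and $f_*\zeta$. Their difference class lies in the torsion--free group $H^2(E,\del E)\cong H_1(E)$. Twice this class is the difference of their Euler classes relative to the section $\del_x$ along $\del E$, a section preserved by $f$. Since $\zeta$ is invariant, $\del_x$ extends to an invariant section of $\zeta|_E$ vanishing transversely along finitely many fibers. So the relative Euler class of $\zeta$ is dual to a multiple of the fiber, and it is fixed by $f$. The difference class is therefore zero, which proves the claim. The lemma now follows from \eqref{e:two}.
\end{proof}

\begin{prop}\label{p:vanish}
If $\xi$ has a presentation with $n\geq 2$ and disconnected dividing set, then $\chat(\xi)=0$.
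\end{prop}

\begin{proof}
Let $\Gamma_0$ be a component of $\Gamma$ bounding a disk whose interior misses $\Gamma$, and let $\Gamma_1$ be another component. Suppose that $\chat(\xi)\neq 0$. Applying Lemma~\ref{l:move} to one point at a time, we move all the $x_i$ to $\Gamma_1$, and we obtain a structure with nonzero invariant. Now $\Gamma_0$ is contractible in the complement of the points $x_i$. By Theorem~\ref{t:inv}(2) the new structure is overtwisted, contradicting Theorem~\ref{t:c}(1).
\end{proof}

\begin{rem}
Proposition~\ref{p:vanish} is related to the vanishing results for isolating dividing sets \cite{HKM, Mas2} and to the planar torsion of \cite{LVW}. The former do not apply directly, because every component of $\Gamma$ may pass through some of the points $x_i$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:planar}]
Since $\chat(\xi)\neq 0$, the structure $\xi$ is tight. By Lemma~\ref{l:normal} and Proposition~\ref{p:vanish} it has a presentation with $\Gamma$ connected.

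Consider an annulus with core $\gamma$ and boundary components $\del_0,\del_1$. The open book with monodromy $t_\gamma^{e_0}$ supports a contact structure which is invariant under the rotations of the annulus. The resulting circle bundle is $M(e_0)$, and its Legendrian fibers are the cores of the pages. By Theorem~\ref{t:inv}(1) we can identify this structure with $\zeta$. The fibers over the $x_i$ become copies of $\gamma$ on distinct pages.

To put the chains on pages we use \cite[Lemma~3.3]{Et}. Stabilize the open book along a short boundary--parallel arc at $\del_0$ or $\del_1$. This creates a new boundary component $h$, which we call a \emph{hole}, and it multiplies the monodromy by the twist $t_h$ around $h$. Sliding a Legendrian curve which separates $\del_0$ from $\del_1$ across $h$ stabilizes it. The two signs of stabilization correspond to the choice of $\del_0$ or $\del_1$. Using a new hole for each stabilization, we realize the $i$--th chain by curves $\gamma_{i1},\ldots,\gamma_{il_i}$, all of which separate $\del_0$ from $\del_1$. The page $S$ is still planar, and $\xi$ is supported by $(S,\phi)$, where $\phi$ is a product, in some order, of
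\begin{equation}\label{e:mon}
t_\gamma^{e_0},\qquad\text{the twists } t_{\gamma_{ij}},\qquad\text{and the twists } t_h.
\end{equation}
This concludes the proof.
\end{proof}

Next we compare \eqref{e:mon} with a positive factorization by counting twists homologically. This method goes back to \cite{PV}, and it was applied to three singular fibers in \cite{Ma}.

\begin{prop}\label{p:pairs}
Suppose that $M(e_0;r_1,\ldots,r_n)$, with $n\geq 2$ and $e_0<0$, carries a strongly fillable contact structure with zero twisting. Then, there are $|e_0|$ disjoint pairs $\{i,j\}$ with $r_i+r_j\geq 1$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:c}(1) the structure is supported by an open book $(S,\phi)$ as above. Let $H_{ij}$ be the set of holes crossed in passing from $\gamma$ to $\gamma_{ij}$. Thus $H_{i1}\subset\cdots\subset H_{il_i}=:H_i$, and the sets $H_i$ are disjoint. Moreover, $H_{i1}\neq\emptyset$ because $r_i<1$. For $h\in H_i$ let $d_h$ be the number of indices $j$ with $h\in H_{ij}$.

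\emph{Step 1: a quadratic form.} Identify $H_1(S,\del S)$ with the group of combinations of boundary components whose coefficients add up to zero. A simple closed curve $\beta\subset S$ defines a functional on this group, by assigning $0$ to the components on the same side as $\del_0$ and $1$ to the others. Up to sign, this is the intersection number with $\beta$. Given a factorization $\phi=\prod t_{\beta_s}^{\nu_s}$, set
\[
Q(x,x')=\sum_s\nu_s\,\beta_s(x)\beta_s(x').
\]
Closed curves in a planar surface have zero algebraic intersection. Hence $Q(x,x')$ is, up to a universal sign, the intersection number of $x'$ with the variation $\phi(x)-x\in H_1(S)$. In particular, $Q$ does not depend on the factorization.

Let $u=\del_1-\del_0$. If the hole $h$ was created at $\del_0$, set $x_h=h-\del_0$ and $\epsilon_h=1$. If it was created at $\del_1$, set $x_h=\del_1-h$ and $\epsilon_h=-1$. Then $\gamma(u)=\gamma_{ij}(u)=1$ and $\gamma(x_h)=0$, while $\gamma_{ij}(x_h)$ is $1$ for $h\in H_{ij}$ and $0$ otherwise. With $\ell=\sum l_i$, the factorization \eqref{e:mon} gives
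\[
Q(u,u)=\ell+e_0,\qquad Q(u,x_h)=d_h,\qquad Q(x_h,x_h)=d_h+1.
\]
For $h\neq h'$, the number $Q(x_h,x_{h'})$ is $\min(d_h,d_{h'})$ if the two holes belong to the same $H_i$, and $0$ otherwise.

We shall also need the function of real variables $y_h$, $h\in H_i$, given by
\[
q_i(y)=\sum_{j=1}^{l_i}\Bigl(1+\sum_{h\in H_{ij}}y_h\Bigr)^2+\sum_{h\in H_i}y_h^2.
\]
We claim that
\begin{equation}\label{e:min}
\min q_i=r_i.
\end{equation}
Drop the index $i$, and recall that $s_j$ new holes appear at the $j$--th curve. For $C>0$, the minimum of $y_1^2+\cdots+y_s^2+C(z+y_1+\cdots+y_s)^2$ is $z^2/(s+1/C)$. Eliminating the variables from the last curve to the first, we find $\min q=1/R_1$, where
\[
R_l=s_l+1,\qquad R_j=s_j+\frac{1}{1+1/R_{j+1}}=s_j+1-\frac1{R_{j+1}+1}.
\]
By induction $R_j+1=[k_j,\ldots,k_l]$ for $j>1$, and $R_1=[k_1,\ldots,k_l]=1/r$. This proves \eqref{e:min}.

\emph{Step 2: a positive factorization.} By Theorem~\ref{t:wendl} we can write $\phi=t_{\beta_1}\cdots t_{\beta_M}$. The map $x\mapsto(\beta_s(x))_s$ carries $Q$ to the Euclidean product on $\Z^M$. It sends $u$ to the indicator vector $\one_U$ of a set $U$ with $\ell+e_0$ elements. Let $v_h$ be the image of $x_h$. The entries of $v_h$ lie in $\{0,1\}$ on $U$, and in $\{0,\epsilon_h\}$ outside $U$. Since $v_h\cdot\one_U=d_h$ and $v_h\cdot v_h=d_h+1$, we get
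\[
v_h=\one_{A_h}+\epsilon_h\one_{\{o(h)\}},\qquad A_h\subset U,\quad |A_h|=d_h,\quad o(h)\notin U.
\]
If $h$ and $h'$ belong to different sets $H_i$ then $v_h\cdot v_{h'}=0$. So one of the following holds:
\begin{itemize}
\item[(a)] $o(h)\neq o(h')$ and $A_h\cap A_{h'}=\emptyset$;
\item[(b)] $o(h)=o(h')$, $\epsilon_h=-\epsilon_{h'}$ and $|A_h\cap A_{h'}|=1$.
\end{itemize}

Choose $h_i\in H_{i1}$ and write $A_i=A_{h_i}$, so that $|A_i|=l_i$. Call a pair $\{i,j\}$ \emph{matched} if $o(h_i)=o(h_j)$. Three signs cannot be pairwise opposite, hence the matched pairs are disjoint. If there are $p$ of them, then
\[
|A_1\cup\cdots\cup A_n|=\ell-p.
\]
Call a matched pair \emph{good} if $A_h\subset A_i\cup A_j$ for all $h\in H_i\cup H_j$, and \emph{bad} otherwise.

Let $\{i,j\}$ be bad. Choose a hole $h$, say in $H_i$, and an element $z\in A_h\setminus(A_i\cup A_j)$. Then $h\neq h_i$, so $v_h\cdot v_{h_i}=d_h=|A_h|$. Since $A_h\not\subset A_i$, this forces $o(h)=o(h_i)$. By (a), $z$ lies in none of the sets $A_1,\ldots,A_n$. Again by (a), different bad pairs give different elements $z$. Therefore, if there are $p'$ bad pairs,
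\[
\ell+e_0=|U|\geq \ell-p+p'.
\]
Thus, the number $p-p'$ of good pairs is at least $|e_0|$.

\emph{Step 3: good pairs.} Let $\{i,j\}$ be good, and set $w=\one_{A_i\cup A_j}$. We have $w\cdot w=l_i+l_j-1$, and $w\cdot v_h=d_h$ for all $h\in H_i\cup H_j$. Expanding the square gives
\[
0\leq\Bigl|w+\sum_{h\in H_i\cup H_j}y_hv_h\Bigr|^2=q_i(y)+q_j(y)-1.
\]
The functions $q_i$ and $q_j$ have no variable in common, so \eqref{e:min} yields $r_i+r_j\geq 1$.
\end{proof}

\subsection*{Negative twisting}
Here the obstruction is homotopical, as it is in \cite{MT1}. The first step of the following proof is the normal form used by Giroux \cite{Gi2}, Ghiggini \cite{Gh2} and Massot \cite{Mas1}.

\begin{prop}\label{p:neg}
Let $\xi$ be a tight structure with negative twisting on $Y=M(e_0;r_1,\ldots,r_n)$, where $n\geq 3$ and $e(Y)>0$. Then, $\kappa(\xi)=3$.
\end{prop}

\begin{proof}
The plan is to change $\xi$ near the singular fibers, without changing $\kappa$, into a structure homotopic to a plane field transverse to the fibers.

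\emph{Step 1: a normal form.} Let $-m<0$ be the largest twisting of a Legendrian regular fiber, among all structures isotopic to $\xi$. After an isotopy, such a fiber has a fibered neighborhood $V_0$ in which
\[
\xi=\ker(\cos m\theta\,dx-\sin m\theta\,dy).
\]
Choose $n-1$ disjoint fibered annuli, with boundary on $\del V_0$ and radial near $\del V_0$, which cut the complement of $V_0$ into neighborhoods of the singular fibers. Make them convex. A boundary--parallel dividing arc would give, by Legendrian realization, a fiber of larger twisting. So each dividing set consists of $2m$ arcs crossing the annulus. By Giroux flexibility we can give each annulus the characteristic foliation of $\{y=0\}$ in the above model. This foliation determines the germ of $\xi$, hence the fibration of $V_0$ by Legendrian circles extends to a neighborhood of the annuli. After an isotopy, then, all the fibers outside disjoint fibered neighborhoods $V_1,\ldots,V_n$ of the singular fibers are Legendrian, with twisting $-m$.

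Let $(\rho,\varphi)$ be radial and angular coordinates on the base near $\del V_i$. Since the fibers are Legendrian, there we have
\[
\xi=\ker(\sin w\,d\varphi\pm\cos w\,d\rho),
\]
where, for the appropriate sign, the circle--valued function $w$ is increasing and of degree $m$ on each fiber. We can therefore choose a fiber coordinate $\theta$ such that $w=m\theta-p\varphi$ for some integer $p$. The torus $\del V_i$ is convex, divided by $\{\cos w=0\}$. It has only two dividing curves, for otherwise the torus given by Theorem~\ref{t:torus}(1) would carry a vertical Legendrian curve of twisting larger than $-m$.

\emph{Step 2: another extension over $V_i$.} Let $v$ be a vector field directing the fibers. Let $\omega$ be a closed 1--form on $V_i$ with $\omega(v)>0$, whose kernel is tangent to meridian disks and which equals $d\theta-\mu\,d\varphi$ near the boundary, with $\mu$ constant. If $H$ is a function which grows radially, and equals the square of the distance from the core near the core, then
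\[
\omega+H\,d\varphi
\]
defines a standard, tight neighborhood of a transverse knot. As $H$ goes from $0$ to $\infty$, the slope of its level torus goes from the meridian to the vertical slope. Since $\xi$ has negative twisting, $V_i$ contains no boundary--parallel convex torus with vertical dividing curves. By Theorem~\ref{t:torus}(2), the slope of $\del V_i$ is attained at a finite value $H_0>0$. In other words, $dw=m(\omega+H_0\,d\varphi)$. For large $T$ it follows that
\begin{equation}\label{e:fol}
T\,dw+\sin w\,d\varphi=Tm\Bigl(\omega+\bigl(H_0+\tfrac{\sin w}{Tm}\bigr)d\varphi\Bigr),
\qquad H_0+\tfrac{\sin w}{Tm}>0.
\end{equation}

Now replace $\xi|_{V_i}$ as follows. Moving inwards from $\del V_i$, take a long collar with the form
\[
t(\rho)\,dw+\sin w\,d\varphi\pm\cos w\,d\rho,
\]
where $t$ goes from $0$ to $T$ and $|t'|<1$. The last inequality makes this a contact form. By \eqref{e:fol} we can close up the collar with a solid torus carrying a form $\omega+H\,d\varphi$ as above. All the tori of the collar are convex and divided by $\{\cos w=0\}$, so adding the collar only isotopes the convex boundary of the solid torus (see \cite[Section~2]{Gi1}). Hence the new structure on $V_i$ is tight. Doing this for every $i$ we get a contact structure $\xi'=\ker\alpha'$ on $Y$, with $\alpha'(v)\geq 0$ everywhere.

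\emph{Step 3: computing $\kappa$.} The structures $\xi$ and $\xi'$ agree outside the $V_i$, and both are tight on each $V_i$. By Theorem~\ref{t:torus}(3), they are obtained from one contact manifold $(Y_0,\xi_0)$ by Legendrian surgeries on links which agree as smooth framed links. Attach the corresponding 2--handles to an almost complex manifold bounding $(Y_0,\xi_0)$. The result is a single smooth 4--manifold with two almost complex structures, inducing $\xi$ and $\xi'$. Thus $\kappa(\xi)=\kappa(\xi')$.

If $\psi$ is any 1--form with $\psi(v)>0$, the forms $(1-s)\alpha'+s\psi$, $0\leq s\leq 1$, never vanish. So $\xi'$ is homotopic to every plane field positively transverse to $v$. The manifold $Y$ is the unit circle bundle of a holomorphic orbifold line bundle, and we may choose the sign of $v$ so that the complex tangencies form such a plane field. Resolving the cyclic quotient singularities of the disk bundle gives the star--shaped plumbing with central weight $e_0$ and legs determined by the numbers $-1/r_i$. This plumbing has $b_1=0$. Its legs are negative definite, and their rational orthogonal complement is spanned by a class of square $e(Y)>0$. Hence $b_2^+=1$, and \eqref{e:kappa} gives $\kappa(\xi')=3$.
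\end{proof}

\subsection*{The obstruction}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{t:seifert}]
A Stein filling of a rational homology sphere has $b_1=0$, so (1) implies (2). Let $\xi$ be a contact structure as in (2). It is strongly fillable, hence tight, and $\kappa(\xi)=1$ by \eqref{e:kappa}. By Proposition~\ref{p:neg} it has zero twisting. Now (3) follows from Proposition~\ref{p:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:euler} we have $e(Y)>0$ for $Y=-\Sigma(a_1,\ldots,a_n)$. It is therefore enough to check that Condition (3) of Theorem~\ref{t:seifert} fails. Since $r_1\geq 1/a_1>e(Y)$, we have $e_0<0$. Suppose that there are $|e_0|$ disjoint pairs as in (3), and let $\{i,j\}$ be one of them. The denominators of $r_i$ and $r_j$ are different, so $r_i+r_j\neq 1$. It follows that
\[
e(Y)\geq r_i+r_j-1\geq\frac1{a_ia_j}>\frac1{a_1\cdots a_n},
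\]
because $n\geq 3$. This contradicts \eqref{e:euler}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:embed}]
By the Mayer--Vietoris sequence, a homology sphere embedded in $\R^4$ bounds an acyclic compact domain $X$. A Stein domain is a symplectic filling of its boundary, so the first statement follows from Theorem~\ref{t:main}. If the homology sphere is of contact type, then the Liouville field points out of $X$ (see \cite[Section~1]{MT2}), and $X$ is a strong filling of its oriented boundary. This boundary is not $-\Sigma(a_1,\ldots,a_n)$ by Theorem~\ref{t:main}, and it is not $\Sigma(a_1,\ldots,a_n)$ by \cite[Theorem~1.1]{MT2}.
\end{proof}

\section{Examples}\label{s:examples}

It remains to construct negative definite fillings when Condition (3) holds. Related constructions of Stein fillings can be found in \cite{LL, Ma, CM}.

\begin{lem}\label{l:lens}
If $r+r'\geq 1$, then $M(-1;r,r')$ carries a Stein fillable contact structure with zero twisting.
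\end{lem}

\begin{proof}
The manifold is a union of two solid tori, and the circle action defining its fibration extends to an action of $T^2$. Take the $T^2$--invariant contact structure whose planes turn by an angle at most $\pi$ between the two cores. This is a standard, Stein fillable structure on a lens space, $S^3$ or $S^1\times S^2$. If it were transverse to the fibers it would be a connection with nowhere vanishing curvature, and since it is a positive contact structure this would force $-1+r+r'<0$. So some invariant torus is foliated by Legendrian fibers, and these have twisting $0$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{t:seifert}]
By Theorem~\ref{t:wendl} it suffices to find a planar open book on $Y$ with positive monodromy. If $e_0\geq 0$, any open book as in \eqref{e:mon} will do.

Suppose that $e_0<0$. For each of the given pairs $\{i,j\}$, apply the proof of Theorem~\ref{t:planar} to the structure on $M(-1;r_i,r_j)$ provided by Lemma~\ref{l:lens}. We get a page made of an annulus with handles attached, and a monodromy $\phi_{ij}$. The latter is a product of $t_\gamma^{-1}$, the twists of an $r_i$--chain and of an $r_j$--chain, and the twists around their holes. By Theorem~\ref{t:wendl}, $\phi_{ij}$ is positive. For each index $k$ belonging to none of the pairs, choose any $r_k$--chain. Let $\phi_k$ be the product of the twists along its curves and around its holes.

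Attach all the handles to one annulus, and take as monodromy the product of all the $\phi_{ij}$ and $\phi_k$, extended by the identity. The page is planar and the monodromy is positive. The underlying manifold is obtained from $M(0)=S^1\times S^2$ by surgery on distinct fibers, with coefficient $+1$ on $|e_0|$ of them and $-1/r_1,\ldots,-1/r_n$ on the others. Hence it is $Y$.
\end{proof}

\begin{rem}
The manifolds $M(-2;\frac12,\frac12,\frac12,\frac23)$ and $M(-2;\frac13,\frac35,\frac35,\frac35)$ both have $e>0$, and both are Stein fillable \cite{Go1}. The first one satisfies Condition (3), so it bounds a negative definite Stein domain. The second one does not, so $b_2^+$ is odd for all of its Stein fillings.
\end{rem}

\end{document}
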